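\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}

\title{Exact one-loop symmetron fifth forces for planar sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Semi-analytic calculations have suggested that quantum corrections weaken the symmetron fifth force by as much as 30\%. We solve the one-loop problem analytically for a general stack of uniform planar layers. An identity for products of fluctuation modes reduces the corrected field profile to a single momentum integral, whose integrand is elementary for a half-space of any supercritical density. We include two one-loop effects that the earlier profile calculations omit: the renormalisation of the matter coupling and the force exerted by the variance of the field. In the limit of strong screening, with the range and far-field strength held fixed, we prove that the one-loop force is nowhere weaker than the classical force by more than a fraction \(\lambda/14\), where \(\lambda\) is the self-coupling. Close to the source, it is stronger. The previously reported fraction, about \(0.6\lambda\), is reproduced by a redefinition of parameters. We also obtain the one-loop pressure between two strongly screened plates, with the full nonlinear field profile in the gap.}

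\begin{document}
\maketitle

\section{Introduction}
A light scalar field that couples to matter will generally mediate a fifth force. The symmetron \cite{HK} escapes local bounds on such forces because its \(\mathbb Z_2\) symmetry, which is spontaneously broken in vacuum, is restored in dense matter. Laboratory searches are usually interpreted by means of the classical field equation, whose solutions around one and two plates are well understood \cite{Upadhye,BP,Elder}.

Millington and Udemba \cite{MU1} recently computed the one-loop correction to the symmetron profile outside a large sphere, in the limit where the source becomes a half-space. Adapting a method from vacuum decay \cite{GM}, they constructed the Green's function analytically and obtained the tadpole and the corrected profile numerically. At fixed input parameters, they found the force to be reduced by a fraction of about \(6\lambda/\pi^2\). They noted that part of this effect is a shift in the relation between parameters and observables, and argued that a position-dependent remainder must survive in every renormalisation scheme. They subsequently treated a slab of finite thickness \cite{MU2}, again with numerical loop integrals, and in that case did not find an analytic separation of the divergent part of the interior Green's function.

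A different approach was taken by Brax and Fichet \cite{BF1,BF2}, who showed that the Casimir and Casimir--Polder forces of a quadratically coupled scalar can exceed its classical force. Their planar calculations treat the mass of the fluctuations as piecewise constant. For the symmetron, these forces arise at the same order as the correction to the profile, and the mass varies over the very distances at which the classical force is largest.

Our purpose is to calculate both effects together, with no approximation to the planar background. The main tool is the identity~\eqref{eq:identity}, which inverts the fluctuation operator on the one-loop source by differentiation alone. It gives the corrected profile for any number of layers, eq.~\eqref{eq:general}, and so covers the geometries of refs.~\cite{MU1,MU2} as special cases. We write out the half-space solution for arbitrary supercritical density. For strong screening, we isolate the scheme-independent correction to the force, eq.~\eqref{eq:Delta}, and bound it from below at all distances. Finally, we derive the one-loop pressure between two plates, eq.~\eqref{eq:pressure}, which is the quantity relevant to Casimir experiments.

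Several ingredients have a long history. The treatment of the Lam\'e equation through products of solutions is due to Hermite \cite{WW}. Lam\'e fluctuation operators have been used to find one-loop Casimir amplitudes at a critical point \cite{Krech} and the mass of a kink on a circle \cite{Pawellek}. One-loop profiles at a free interface \cite{RJ} and near an idealised wall \cite{DD,Gompper,DS} have been studied in the theory of critical phenomena, and we claim no priority for the expectation value of the field in the Dirichlet limit. To our knowledge, the inversion identity, the finite-density solution, the bound on the force and the broken-phase pressure are new.

Section~\ref{sec:classical} introduces the classical background, and section~\ref{sec:eom} sets up the renormalised one-loop problem. We construct the Green's function in section~\ref{sec:green}, calculate the profile and force in section~\ref{sec:corrections} and turn to two plates in section~\ref{sec:plates}. Our conclusions are in section~\ref{sec:conclusions}. Stability is proved in appendix~\ref{app:spectrum}, and the longer derivations are collected in appendix~\ref{app:details}. We use natural units, neglect spacetime curvature and treat matter as a static classical source.

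\section{Classical symmetron model}
\label{sec:classical}
In matter of density \(\rho\), the symmetron has the effective potential
\begin{equation}
V_\text{eff}(\phi)=\frac12\left(\frac{\rho}{M^2}-\mu^2\right)\phi^2+\frac\lambda4\phi^4+\frac{\mu^4}{4\lambda}\:.
\end{equation}
We choose units in which \(\gamma\equiv\mu/\sqrt2=1\). The vacuum mass is then \(2\), and the vacuum expectation value satisfies \(v^2=2/\lambda\). We write the classical field as \(v\chi(x)\), where \(x\) is the coordinate normal to the source, and take \(\sigma(x)=\rho(x)/M^2\) to be constant in each of finitely many layers. Within a layer,
\begin{equation}
\label{eq:classical}
\chi''=a\chi+2\chi^3\:,\qquad \chi'^2=\chi^4+a\chi^2+c\:,\qquad a=\sigma-2\:,
\end{equation}
where \(c\) is a constant of integration. Both \(\chi\) and \(\chi'\) are continuous across interfaces. We consider positive solutions that approach minima of \(V_\text{eff}\) as \(x\to\pm\infty\). To exclude degenerate cases, we assume that \(a\neq0\) and that \(\chi\) is non-constant in every layer.

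Static perturbations are governed by
\begin{equation}
L=\partial_x^2-U\:,\qquad U=a+6\chi^2\:.
\end{equation}
The operator \(-L\) is strictly positive (see appendix~\ref{app:spectrum}). Equation~\eqref{eq:classical} implies that, within each layer,
\begin{equation}
\label{eq:simple}
L\chi'=0\:,\qquad L\chi=-4\chi^3\:,\qquad L\chi^3=6\chi^5+8a\chi^3+6c\chi\:,\qquad L(\chi+x\chi')=2a\chi\:.
\end{equation}

Our main example is the source of ref.~\cite{MU1}, which fills \(x<0\) with \(\sigma=g^2+2\) and \(g>0\). Inside it, \((a,c)=(g^2,0)\). Outside, \((a,c)=(-2,1)\) and \cite{BP,MU1}
\begin{equation}
\label{eq:halfspace}
\chi=u\equiv\tanh\left(x+\operatorname{artanh}\chi_0\right)\:,\qquad \chi_0=\sigma^{-1/2}\:.
\end{equation}
In vacuum regions, we abbreviate \(S=1-\chi^2\), so that \(u'=S\) and \(U-4=-6S\).

\section{One-loop equation of motion}
\label{sec:eom}
\subsection{Renormalisation}
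We write \(\phi=v(\chi+\delta\chi)+\eta\), with \(\langle\eta\rangle=0\). Let \(p\) be the Euclidean three-momentum conjugate to time and the two directions along the layers, and define
\begin{equation}
z=p^2\:,\qquad n=\sqrt{z+4}\:,\qquad b=z+3\:,\qquad s=\frac1{4nb}\:,\qquad \int_p\equiv\int_0^\infty\frac{p^2\,\text dp}{2\pi^2}\:.
\end{equation}
At leading order, \(\langle\eta^2\rangle=\int_pG(x;p)\), where \(G\) is the coincidence limit of the kernel of \((z-L)^{-1}\). Averaging the field equation gives
\begin{equation}
\label{eq:eom}
L\,\delta\chi=3\lambda\Sigma\chi\:,\qquad \Sigma(x)=\int_p\left[G(x;p)-\frac1{2n}+(U-4)s\right]\:.
\end{equation}
The last two terms in \(\Sigma\) are the counterterms. Since \(U-4=\sigma+6\chi^2-6\), they renormalise \(\mu^2\), \(\lambda\) and \(M^{-2}\).

To see why they are needed, we expand the resolvent about \(U=4\):
\begin{equation}
\label{eq:born}
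G(x;p)=\frac1{2n}-\frac1{4n^2}\int\text dy\,e^{-2n|x-y|}\left[U(y)-4\right]+O(n^{-5})\:.
\end{equation}
At a distance \(l\) from the nearest interface, the bracket in eq.~\eqref{eq:eom} is therefore \(O(n^{-3}e^{-nl})+O(n^{-5})\). Thus, \(\Sigma\) is finite apart from integrable logarithms at the interfaces. The kernel of \(L^{-1}\) is bounded and decays exponentially, so each momentum contributes \(O(p^{-4})\) to \(\delta\chi\). We may consequently solve eq.~\eqref{eq:eom} at fixed \(p\) and integrate afterwards.

The finite parts of the counterterms are those of the on-shell scheme. In the homogeneous vacuum, \(\Sigma=0\), so \(v\) is not shifted. By eq.~\eqref{eq:born}, a small perturbation proportional to \(e^{kx}\) sees the inverse propagator
\begin{equation}
4-k^2+36\lambda\int_p\left[s-\frac1{n(4n^2-k^2)}\right]\:.
\end{equation}
This vanishes at \(k^2=4\), so the pole mass is not shifted either. The residue \(Z\) at the pole is given by
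\begin{equation}
\label{eq:Z}
Z^{-1}=1+\frac{\lambda}{16\pi^2}\left(2\sqrt3\,\pi-9\right)\:,
\end{equation}
where we have used two integrals that follow from the substitution \(t=p/n\):
\begin{equation}
\label{eq:integrals}
\int_0^\infty\frac{\text dp}{nb}=\frac{\pi}{6\sqrt3}\:,\qquad \int_0^\infty\frac{\text dp}{nb^2}=\frac16-\frac{\pi}{18\sqrt3}\:.
\end{equation}

With a cutoff \(\Lambda\), the counterterm for the matter coupling is
\begin{equation}
\label{eq:dsigma}
\frac{\delta\sigma}{\sigma}=3\lambda\int_ps=\frac{3\lambda}{8\pi^2}\ln\Lambda+\text{finite}\:.
\end{equation}
This is the usual renormalisation of the composite operator \(\phi^2\). References~\cite{MU1,MU2} use mass and quartic counterterms only, and eq.~\eqref{eq:born} shows that these leave a logarithmic divergence proportional to \(\sigma\) inside the source.

\subsection{Force on a test particle}
An unscreened test particle of mass \(m_\text t\) adds \(m_\text t\phi^2/2M^2\) to the Hamiltonian. To first order in \(m_\text t\), its potential energy is the expectation value of this operator, which contains
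\begin{equation}
\left(1+\frac{\delta\sigma}{\sigma}\right)v^2\chi^2+2v^2\chi\,\delta\chi+\langle\eta^2\rangle\:.
\end{equation}
Outside matter, \(\langle\eta^2\rangle=\Sigma-6\chi^2\int_ps+\text{constant}\). Its position-dependent divergence is cancelled by the same counterterm~\eqref{eq:dsigma}, and the constant renormalises \(m_\text t\). The force per unit mass is therefore
\begin{equation}
\label{eq:force}
F=-\frac{v^2}{2M^2}\Phi'\:,\qquad \Phi=\chi^2+2\chi\,\delta\chi+\frac\lambda2\Sigma\:.
\end{equation}
The last term is the Casimir--Polder potential of refs.~\cite{BF1,BF2}, here evaluated on the true background. It is of order \(\lambda\), as is \(\delta\chi\), and it is lost if the force is computed from \(\langle\phi\rangle\) alone.

\section{Green's function}
\label{sec:green}
Let \(W=U+z\). The function \(G\) is a product of two solutions of \(\psi''=W\psi\), divided by their Wronskian. Within a layer, any such product \(h\) obeys \cite{WW}
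\begin{equation}
\label{eq:hermite}
h'''=4Wh'+2U'h\:.
\end{equation}
Substituting a quadratic in \(\chi^2\) and using eq.~\eqref{eq:classical}, we find the solution
\begin{equation}
\label{eq:H}
H=9\chi^4-3\zeta\chi^2+9c+z\zeta\:,\qquad \zeta=z-3a\:.
\end{equation}
The combination \(w^2=WH^2+H'^2/4-HH''/2\) is constant by eq.~\eqref{eq:hermite}. It is a polynomial in \(\chi^2\), so we may evaluate it by setting \(\chi=0\), with the result
\begin{equation}
\label{eq:w}
w^2=z\left(z\zeta+9c\right)\left[(z+a)\zeta+12c\right]\:.
\end{equation}
For \(w\neq0\), two independent modes are
\begin{equation}
\label{eq:modes}
\psi_\pm=\sqrt H\exp\left(\pm w\int^x\frac{\text dy}{H}\right)\:,\qquad \psi_+\psi_-=H\:,\qquad \psi_-\psi_+'-\psi_+\psi_-'=2w\:.
\end{equation}
As solutions of a regular linear equation, they continue smoothly through any zero of \(H\). Hence, in each layer,
\begin{equation}
\label{eq:decomposition}
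G=\alpha H+\beta_+\psi_+^2+\beta_-\psi_-^2\:,
\end{equation}
with coefficients fixed by matching the modes across the interfaces.

In a semi-infinite vacuum region \(x>0\), we have \(H=zb+3zS+9S^2\) and \(w=zbn\). The decaying mode is proportional to \(e^{-nx}P(u)\), where
\begin{equation}
P(u)=3u^2+3nu+b\:.
\end{equation}
At the surface, where \(u=\chi_0\) and \(S=S_0\), its logarithmic derivative is \(-(n-d_+)\), with
\begin{equation}
d_+=\frac{S_0(6\chi_0+3n)}{P(\chi_0)}\:.
\end{equation}
Inside the half-space source, the decaying mode is \(e^{Nx}(3\tau^2+3N\tau+z)\), where \(N=\sqrt{z+g^2}\) and \(\tau=\chi'/\chi\). This can be checked using \(\tau'=\chi^2=\tau^2-g^2\). The surface value of \(G\) is then
\begin{equation}
\label{eq:G0}
G_0=\frac1{n+N-d}\:,\qquad d=d_+-\frac{\chi_0^2(6\tau_0+3N)}{3\tau_0^2+3N\tau_0+z}\:,\qquad \tau_0=\frac{S_0}{\chi_0}\:.
\end{equation}

For the slab \(|x|<R\) of ref.~\cite{MU2}, we start the integral in eq.~\eqref{eq:modes} at the centre. The modes that decay to the right and to the left are \(\psi_\mp+r\psi_\pm\), so that, inside the slab,
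\begin{equation}
G=\frac{(1+r^2)H+r(\psi_+^2+\psi_-^2)}{2w(1-r^2)}\:,\qquad r=-\left.\frac{\psi_-'+(n-d_+)\psi_-}{\psi_+'+(n-d_+)\psi_+}\right\vert_{x=R}\:.
\end{equation}
At interior points, the terms involving \(r\) are exponentially small for large \(p\). The ultraviolet divergence thus resides entirely in the algebraic term \(H/2w\).

\section{Tadpole contribution and quantum corrections}
\label{sec:corrections}
\subsection{General solution}
Equations~\eqref{eq:eom} and \eqref{eq:decomposition} require us to invert \(L\) on \(\chi H\) and on \(\chi\psi_\pm^2\). The first inversion follows from eq.~\eqref{eq:simple}:
\begin{equation}
\label{eq:fH}
Lf_H=\chi H\:,\qquad f_H=\frac32\chi^3+\frac34(z+a)\chi+\frac{z\zeta}{2a}(\chi+x\chi')\:.
\end{equation}
For the second, we introduce the operator
\begin{equation}
\mathcal D=3\chi'\partial_x^2+(\zeta-6\chi^2)\chi\,\partial_x-(36\chi^2+14z+6a)\chi'\:.
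\end{equation}
In appendix~\ref{app:identity}, we prove that every solution \(h\) of eq.~\eqref{eq:hermite} satisfies
\begin{equation}
\label{eq:identity}
L\,\mathcal Dh=4\chi\left(Hh'-H'h\right)\:.
\end{equation}
For \(h=\psi_\pm^2\), eq.~\eqref{eq:modes} turns the right-hand side into \(\pm8w\chi\psi_\pm^2\), which is the source that we need. Adding the counterterms, we obtain the one-loop profile in every layer:
\begin{align}
\label{eq:general}
\nonumber\delta\chi=3\lambda\int_p\bigg\{&\alpha f_H+\frac{\mathcal D\left(\beta_+\psi_+^2-\beta_-\psi_-^2\right)}{8w}\\
&+\left[(a-4)s-\frac1{2n}\right]\frac{\chi+x\chi'}{2a}-\frac32s\chi+c_1\chi'+c_2\,\chi'\!\int^x\frac{\text dy}{\chi'^2}\bigg\}\:.
\end{align}
The last two terms are the homogeneous solutions, the second being continued through any zero of \(\chi'\). Their coefficients \(c_{1,2}(p)\) follow from a finite linear system, which demands that the expression in braces be bounded and continuously differentiable. This system has exactly one solution because \(L\) is invertible. The complete integrand is continuous in \(p\), which defines it at the isolated zeros of \(w\). No convolution with the Green's function remains to be done.

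\subsection{Half-space of arbitrary density}
Outside the source, only the decaying square can appear in eq.~\eqref{eq:decomposition}, and
\begin{equation}
G=\frac H{2w}+\frac{\mathcal R}{z}\,e^{-2nx}P(u)^2\:,\qquad \mathcal R(p)=\frac1{P(\chi_0)^2}\left[zG_0-\frac{zb+3zS_0+9S_0^2}{2nb}\right]\:.
\end{equation}
The counterterms remove all of \(H/2w\) except \(9S^2/2w\). By eq.~\eqref{eq:integrals}, the renormalised variance is
\begin{equation}
\label{eq:Sigma}
\Sigma=\frac{\sqrt3}{8\pi}S^2+\frac1{2\pi^2}\int_0^\infty\text dp\,\mathcal R\,e^{-2nx}P(u)^2\:.
\end{equation}
Equations~\eqref{eq:fH} and \eqref{eq:identity} reduce to \(L(uS)=-6uS^2\) and \(L(e^{-2nx}Q)=ue^{-2nx}P^2\), where
\begin{equation}
Q(u)=\frac32u^3+\frac{n^2+2}{4nb}\left[(5n^2-2)u^2+n(n^2+5)u+n^2+2\right]\:.
\end{equation}
Both relations may also be verified directly, using \(u'=S\). The only bounded homogeneous solution is \(S\), and so
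\begin{equation}
\label{eq:profile}
\delta\chi=\frac{S}{S_0}\delta\chi_0-\frac{\sqrt3\lambda}{16\pi}(u-\chi_0)S+\frac{3\lambda}{2\pi^2}\int_0^\infty\text dp\,\mathcal R\left[e^{-2nx}Q(u)-\frac S{S_0}Q(\chi_0)\right]\:.
\end{equation}

The surface value \(\delta\chi_0\) can be found without writing down the interior solution. Within each layer, \(\chi'L\,\delta\chi=(\chi'\delta\chi'-\chi''\delta\chi)'\), while \(\chi''\) drops by \(\sigma\chi_0\) across the surface. Hence,
\begin{equation}
\label{eq:sumrule}
\sigma\chi_0\,\delta\chi_0=-3\lambda\int_{-\infty}^\infty\text dx\,\chi\chi'\,\Sigma\:.
\end{equation}
Next, eq.~\eqref{eq:hermite} shows that \(T=2WG-G''/2\) satisfies \(T'=12\chi\chi'G\) within each layer. This function tends to \(N\) and \(n\) as \(x\to-\infty\) and \(+\infty\), respectively, and drops by \(\sigma G_0\) across the surface. The term \(G\) in \(\Sigma\) therefore contributes \((n-N+\sigma G_0)/12\) to the spatial integral in eq.~\eqref{eq:sumrule}. Since \(\sigma\chi_0^2=1\), the counterterms contribute \(-1/(4n)-s\). We arrive at
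\begin{equation}
\label{eq:surface}
\delta\chi_0=-\frac{\lambda\chi_0}4\int_p\mathcal B\:,\qquad \mathcal B=n-N+\sigma G_0-\frac3n-\frac3{nb}\:.
\end{equation}
Equations~\eqref{eq:Sigma}, \eqref{eq:profile} and \eqref{eq:surface} give the exterior profile and the force~\eqref{eq:force}, for every \(g>0\), as convergent single integrals of elementary functions.

\subsection{Strongly screened sources}
As \(g\to\infty\), we have \(\chi_0\to0\), \(\mathcal R\to-1/(2nb)\) and \(\delta\chi_0\to0\). The last of these limits and the exchange of limit and integral are justified in appendix~\ref{app:limit}. The \(x\)-independent integral in eq.~\eqref{eq:profile} becomes
\begin{equation}
\int_0^\infty\text dp\,\frac{Q(0)}{nb}=\frac14\int_0^\infty\text dp\left[\frac4{n^2}-\frac3b+\frac9{b^2}\right]=\frac{\pi}{16}\left(4-\sqrt3\right)\:.
\end{equation}
With \(u=\tanh x\) and \(C=6-3\sqrt3/2\), we find
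\begin{align}
\label{eq:dirichlet}
\delta\chi&=\frac{\lambda}{32\pi}\left(C-2\sqrt3\,u\right)S-\frac{3\lambda}{4\pi^2}\int_0^\infty\frac{\text dp}{nb}\,e^{-2nx}Q\:,\\
\label{eq:Phi}
\Phi&=1-(1+\kappa)S+\frac{\lambda S}{16\pi}\left[3\sqrt3\,S-C(1-u)\right]-\frac{\lambda}{8\pi^2}\int_0^\infty\frac{\text dp}{nb}\,e^{-2nx}\left(P^2+12uQ\right)\:,
\end{align}
where
\begin{equation}
\label{eq:kappa}
\kappa=\frac{7\sqrt3-12}{32\pi}\,\lambda\approx0.0012\,\lambda\:.
\end{equation}
The last two terms of eq.~\eqref{eq:Phi} are \(O(e^{-4x})\) at large \(x\), so \(\kappa\) is the entire correction to the amplitude of the Yukawa tail. As a check, eq.~\eqref{eq:dirichlet} gives \(\delta\chi\simeq-(3\lambda/16\pi^2)\,x\ln x\) for small \(x\). At the Wilson--Fisher coupling \(\lambda=8\pi^2\epsilon/9\), this reproduces the known behaviour \(x^{1-\epsilon/6}\) of the order parameter at the ordinary surface transition in \(4-\epsilon\) dimensions \cite{DD}.

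The classical force is \(F_\text{cl}=-v^2uS/M^2\). Differentiating eq.~\eqref{eq:Phi} yields \(F=(1+\kappa+\Delta)F_\text{cl}\), with
\begin{equation}
\label{eq:Delta}
\Delta(x)=\frac{\lambda(1-u)}{32\pi u}\left[C(1+3u)-12\sqrt3\,u(1+u)\right]+\frac{\lambda}{16\pi^2uS}\int_0^\infty\text dp\,e^{-2nx}\,\mathcal K\:.
\end{equation}
Here, \(\mathcal K=(2n-S\partial_u)(P^2+12uQ)/(nb)\), or explicitly
\begin{align}
\label{eq:K}
\nonumber\mathcal K={}&2b-3\left(2+\frac1{n^2}\right)\left(1+\frac3{b^2}\right)+\frac{6z(2b^2+3b+3)}{nb^2}\,u+\left[36+\frac{6z(b^2-3)}{n^2b^2}\right]u^2\\
&+\frac{6(17b^2+18b+27)}{nb^2}\,u^3+\frac{9(17b^2+30b+9)}{n^2b^2}\,u^4+\frac{108}{nb}\,u^5\:.
\end{align}
The classical force law has two parameters, a range and an amplitude, and both can be measured far from the source. If they are fixed in this way, \(\kappa\) is absorbed and the fractional correction to the force is \(\Delta\). This is a ratio of observables, so it is independent of the renormalisation scheme at order \(\lambda\).

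We now bound it. Since \(b\geq3\) and \(n\geq2\), eq.~\eqref{eq:K} implies \(\mathcal K\geq2p^2-3+36u^2\). Substituting \(p=2\sinh t\) and using the inequality \(K_2>K_1\) between modified Bessel functions gives
\begin{equation}
\int_0^\infty\text dp\,e^{-2nx}\mathcal K\geq\frac4xK_2(4x)+2(36u^2-3)K_1(4x)>2\left(\frac2x-3+36u^2\right)K_1(4x)\:.
\end{equation}
The right-hand side is positive for \(x\leq2/3\). It is also positive for \(x>2/3\), where \(u>1/2\). We may thus discard the integral in eq.~\eqref{eq:Delta}, leaving
\begin{equation}
\label{eq:prebound}
\Delta>-\frac{\lambda}{32\pi}\left[12\sqrt3(1-u^2)-C\left(\frac1u+2-3u\right)\right]\:.
\end{equation}
The tangent to \(1/u\) at \(u=8/15\) gives \(1/u\geq15/4-225u/64\). The bracket is therefore bounded above by a quadratic in \(u\), whose maximum is
\begin{equation}
12\sqrt3-\frac{23C}4+\frac{(417C/64)^2}{48\sqrt3}<7.14<\frac{32\pi}{14}\:.
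\end{equation}
We conclude that
\begin{equation}
\label{eq:bound}
\Delta(x)>-\frac{\lambda}{14}\qquad\text{for all }x>0\:.
\end{equation}
Because \(\kappa>0\), the same bound holds if the comparison is made at fixed on-shell parameters.

Equation~\eqref{eq:prebound} also shows that \(\Delta>0\) for \(x\leq0.22\). For \(x\ll1\), the term \(2p^2\) in \(\mathcal K\) dominates, and
\begin{equation}
\label{eq:near}
\Delta\simeq\frac{\lambda}{32\pi^2x^4}\:.
\end{equation}
This is the Casimir--Polder attraction of a massless scalar, which overtakes the classical force at \(x\sim(\lambda/32\pi^2)^{1/4}\). At finite density, it applies outside the penetration depth, \(x\gg1/g\).

\subsection{Comparison with earlier results}
References~\cite{MU1,MU2} renormalise at zero momentum and at the tree-level minimum. In that scheme, the part of the exterior tadpole \(3\lambda\Sigma\) that comes from \(H/2w\) is \cite{MU1}
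\begin{equation}
\frac{9\lambda}{8\pi^2}\left[6+S\left(5-\frac{\pi u^2}{\sqrt3}\right)\right]=\frac{3\sqrt3\lambda}{8\pi}S^2+\frac{9\lambda}{8\pi^2}\left[6+\left(5-\frac{\pi}{\sqrt3}\right)S\right]\:.
\end{equation}
The first term on the right agrees with eq.~\eqref{eq:Sigma}. The second is linear in \(\chi^2\), so it only changes the coefficients of the classical equation. Denoting the parameters of that scheme by bars, we read off
\begin{equation}
\mu^2=\bar\mu^2\left[1-\frac{9\lambda}{16\pi^2}\left(11-\frac{\pi}{\sqrt3}\right)\right]\:,\qquad v^2=\bar v^2\left[1-\frac{27\lambda}{8\pi^2}\right]\:.
\end{equation}
At fixed \(M\), the peak of the classical force is proportional to \(\mu v^2\), which changes by the fraction
\begin{equation}
-\frac{207-3\sqrt3\,\pi}{32\pi^2}\,\lambda\approx-0.60\,\lambda\:.
\end{equation}
This accounts for the reductions of 30\% at \(\lambda=0.5\) and about 20\% at \(\lambda=10^{-1/2}\) found in ref.~\cite{MU1}, and refines the estimate given there. Since \(\mu<\bar\mu\), the same redefinition lengthens the range and produces an enhancement at large distances, as seen in refs.~\cite{MU1,MU2}. In the strongly screened limit, eq.~\eqref{eq:bound} restricts the scheme-independent reductions at these two couplings to less than \(3.6\%\) and \(2.3\%\).

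\section{Pressure between two plates}
\label{sec:plates}
Consider two strongly screened plates in vacuum, which we model by Dirichlet conditions at \(x=0\) and \(x=\ell\). In the gap, \(a=-2\), and we set \(c=1-q\). For \(\ell>\ell_\text c=\pi/\sqrt2\), the classical solution is \cite{Upadhye,BP}
\begin{equation}
\chi=\sqrt{1-\sqrt q}\;\operatorname{sn}\left(\sqrt{1+\sqrt q}\;x,k\right)\:,\qquad k^2=\frac{1-\sqrt q}{1+\sqrt q}\:,\qquad \ell=\frac{2\mathsf K(k)}{\sqrt{1+\sqrt q}}\:,
\end{equation}
where \(\mathsf K\) is the complete elliptic integral. The last relation defines \(q(\ell)\). For \(\ell<\ell_\text c\), we have \(\chi=0\) and \(q=1\). A dot will denote a derivative with respect to \(\ell\).

Let \(I_j=\int_0^\ell S^j\,\text dx\) and \(J=\int_0^\ell\chi'^2\,\text dx\). Equation~\eqref{eq:classical} gives \(J=I_2-q\ell\) and, after an integration by parts, \(J=2(I_1-I_2)\). Writing \(J=2\int\text d\chi\sqrt{S^2-q}\) shows that \(\dot J=-\dot q\ell/2\). Therefore,
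\begin{equation}
\label{eq:Idot}
\dot I_1=q+\frac{\dot q\ell}4\:,\qquad \dot I_2=q+\frac{\dot q\ell}2\:.
\end{equation}

Up to terms independent of \(\ell\), the energy per unit area is
\begin{equation}
\label{eq:energy}
E=\frac{J+I_2}{\lambda}+\frac12\int_p\left[\ln D-n\ell+\frac{3I_1}n+18sI_2\right]\:.
\end{equation}
The term \(-n\ell\) subtracts the energy of the ambient vacuum, and the last two terms are the counterterms of eq.~\eqref{eq:eom}. By the Gel'fand--Yaglom formula \cite{GY}, the determinant \(D\) is the value at \(x=\ell\) of the mode with \(\psi(0)=0\) and \(\psi'(0)=1\). Equation~\eqref{eq:modes} then gives
\begin{equation}
\label{eq:D}
D=\frac{(b^2-9q)\sinh\theta}{w}\:,\qquad \theta=w\int_0^\ell\frac{\text dx}H\:,\qquad w^2=z(b^2-9q)(zn^2-12q)\:.
\end{equation}
Here, \(H=9\chi'^2+3zS+zb\) is positive for \(z>0\), and \(\theta\) is a sum of complete elliptic integrals of the third kind. In appendix~\ref{app:floquet}, we show that
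\begin{equation}
\label{eq:thetadot}
\dot\theta=\frac{zY}w\:,\qquad Y=bn^2-3q(z+8)-\frac34\dot q\ell(z+6)\:.
\end{equation}
Combining eqs.~\eqref{eq:Idot}--\eqref{eq:thetadot}, we obtain the pressure \(\mathcal P=-\dot E\):
\begin{equation}
\label{eq:pressure}
\mathcal P=-\frac q\lambda-\frac1{4\pi^2}\int_0^\infty\text dp\,p^2\left[\frac{zY}w\coth\theta-\frac{Y+21q/2}{nb}+\frac{6\dot q}{zn^2-12q}-\frac{9\dot q}{2(b^2-9q)}\right]\:.
\end{equation}
The bracket is \(O(p^{-4})\) at large \(p\). Its apparent singularities cancel, because \(D\) is entire in \(z\) and positive for \(z\geq0\). It remains real when \(w\) and \(\theta\) are imaginary.

Equation~\eqref{eq:pressure} holds for every fixed \(\ell\neq\ell_\text c\). The loop expansion is not uniform near \(\ell_\text c\), where a mode becomes massless. For \(\ell<\ell_\text c\), we have \(\theta=\ell\sqrt{z-2}\), and the integral term reduces to the scalar Casimir pressure \(-\pi^2/480\ell^4\) as \(\ell\to0\).

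For large separations, \(q\simeq64e^{-2\ell}\) and \(\dot q\simeq-2q\). To first order in \(q\), we may set \(\coth\theta=1\). (The bracket is analytic for \(|z|\leq1\), so the expansion on \(|z|=1\) extends to small \(z\).) The integral in eq.~\eqref{eq:pressure} becomes
\begin{equation}
q\int_0^\infty\text dp\left[\frac{45}{2nb}-\frac{27}{2nb^2}-\frac{12}{n^2}+\frac{9z}{b^2}\right]=\frac q4\left[(9\sqrt3-12)\pi-9\right]\:,
\end{equation}
and hence
\begin{equation}
\label{eq:far}
\lim_{\ell\to\infty}\frac{\mathcal P}{\mathcal P_\text{cl}}=1+\frac{(9\sqrt3-12)\pi-9}{16\pi^2}\,\lambda\approx1+0.014\,\lambda\:.
\end{equation}

This limit provides an independent test of section~\ref{sec:corrections}. Widely separated plates interact through the overlap of two Yukawa tails, each corrected by \(1+\kappa\), in a field whose kinetic term has the coefficient \(Z^{-1}\). The ratio~\eqref{eq:far} must therefore equal \((1+\kappa)^2Z^{-1}\) to order \(\lambda\). Equations~\eqref{eq:Z} and \eqref{eq:kappa} show that it does, although the determinant calculation makes no use of the corrected profile.

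\section{Conclusions}
\label{sec:conclusions}
We have solved the one-loop symmetron equation of motion for a general stack of uniform planar layers. The numerical tadpole integration and subsequent convolution of refs.~\cite{MU1,MU2} are replaced by one momentum integral of known functions. A finite and complete one-loop force also requires a counterterm for the matter coupling and the contribution of the variance of the field, both of which we have included.

Our results confirm the argument of ref.~\cite{MU1} that no choice of scheme removes the quantum correction. For a strongly screened source, the part that survives is eq.~\eqref{eq:Delta}. It cannot reduce the force by more than a fraction \(\lambda/14\), which is over eight times smaller than the shift found at fixed input parameters. Near the source, it increases the force and eventually dominates. For this geometry, the symmetron self-interaction at one loop does little to hide a force of given range and far-field strength.

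The constant in eq.~\eqref{eq:bound} is not optimal, and we have proved the bound only in the limit of strong screening. At moderate densities, the force is given by the exact expressions of section~\ref{sec:corrections}. We have not considered the curvature of the source, screened test bodies, finite temperature, Standard Model loops or non-perturbative couplings. The planar formulae obtained here should be useful as exact tests of calculations that include these effects.

\appendix
\section{Spectrum of the fluctuation operator}
\label{app:spectrum}
Since \(\chi>0\) and \(U=\chi''/\chi+4\chi^2\), an integration by parts gives
\begin{equation}
\int\text dx\left(f'^2+Uf^2\right)=\int\text dx\,\chi^2\left\{\left[(f/\chi)'\right]^2+4f^2\right\}\geq4\int\text dx\,\chi^2f^2
\end{equation}
for real, compactly supported \(f\). The interfaces contribute nothing because \(\chi\) and \(\chi'\) are continuous. The inequality extends by continuity to all square-integrable \(f\) with square-integrable derivative, so \(-L\) has no zero or negative eigenvalue. Its continuous spectrum begins at the smaller of \(U(\pm\infty)\), which is positive. The spectrum is therefore bounded away from zero. The same argument applies between Dirichlet plates with \(\ell>\ell_\text c\). For \(\ell<\ell_\text c\), the lowest eigenvalue is \(\pi^2/\ell^2-2>0\).

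\section{Technical details}
\label{app:details}
\subsection{Inversion identity}
\label{app:identity}
Let \(f=A_0h+A_1h'+A_2h''\). Differentiating twice and eliminating \(h'''\) with eq.~\eqref{eq:hermite} gives \(Lf=R_0h+R_1h'+R_2h''\), where
\begin{align}
R_2&=A_0+2A_1'+A_2''+(3U+4z)A_2\:,\\
R_1&=2R_2'+4zA_1-L(3A_1+2A_2')\:,\\
R_0&=LA_0+2U''A_2+2U'(A_1+2A_2')\:.
\end{align}
For the operator \(\mathcal D\), the coefficients are \(A_2=3\chi'\), \(A_1=\zeta\chi-6\chi^3\) and \(A_0=-(36\chi^2+14z+6a)\chi'\). Using \(\chi'''=U\chi'\), we first find
\begin{equation}
R_2=\left(-72\chi^2-14z-6a+2\zeta+12U+12z\right)\chi'=0\:.
\end{equation}
Next, \(3A_1+2A_2'=3(z-a)\chi-6\chi^3\), and eq.~\eqref{eq:simple} yields
\begin{equation}
R_1=36\chi^5-12\zeta\chi^3+4(9c+z\zeta)\chi=4\chi H\:.
\end{equation}
Finally, we use \(U'=12\chi\chi'\), \(U''=12(3\chi^4+2a\chi^2+c)\) and \(L(\chi^2\chi')=(14\chi^4+8a\chi^2+2c)\chi'\) to obtain
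\begin{align}
\nonumber R_0&=\left[-36(14\chi^4+8a\chi^2+2c)+72(3\chi^4+2a\chi^2+c)+24(z+3a)\chi^2+144\chi^4\right]\chi'\\
&=\left(24\zeta\chi^2-144\chi^4\right)\chi'=-4\chi H'\:.
\end{align}
This proves eq.~\eqref{eq:identity}.

\subsection{Limit of large density}
\label{app:limit}
All estimates in this subsection are uniform in \(g\geq2\) and \(p\geq0\). Using \(\sigma=N^2-n^2+6\) and eq.~\eqref{eq:G0}, we can rewrite eq.~\eqref{eq:surface} as
\begin{equation}
\label{eq:Balt}
\mathcal B=G_0\left[(N-n)\left(d-\frac3n\right)+\frac{3d}n\right]-\frac3{nb}\:.
\end{equation}
We also have
\begin{equation}
d_+-\frac3n=\frac{3-9\chi_0^2-3n\chi_0-6n\chi_0^3-3n^2\chi_0^2}{nP(\chi_0)}\:,\qquad 0\leq d_+-d=O\left(\frac{\chi_0^2}N\right)\:.
\end{equation}
Moreover, \((n-d_+)P(\chi_0)=6\chi_0^3+6n\chi_0^2+3(n^2-2)\chi_0+nz\) is positive, so \(G_0\leq1/N\).

For \(n\leq g\), these relations give \(d-3/n=O(n^{-3})\), and thus \(\mathcal B=O(n^{-3})\). For \(n\geq g\), they give \(d=3(1-2\chi_0^2)/n+O(g^{-1}n^{-2})\). In this range, \(G_0=1/(2n)\) and \(N-n=(g^2-4)/(2n)\), each up to a relative error \(O(g^2/n^2)\). Since \((g^2-4)\chi_0^2=1-6\chi_0^2\), the terms of order \(n^{-3}\) in eq.~\eqref{eq:Balt} cancel, leaving \(\mathcal B=O(gn^{-4})\). It follows that \(\int_p\mathcal B=O(\ln g)\) and \(\delta\chi_0=O(\lambda g^{-1}\ln g)\).

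The same estimates give \(\mathcal R=O\left(n^{-3}\min\{1,g^2/n^2\}\right)\), while \(Q(\chi_0)=O(n+n^2/g)\). Hence, \(\mathcal RQ(\chi_0)=O(n^{-2})\). The other integrands in eqs.~\eqref{eq:Sigma} and \eqref{eq:profile} carry the factor \(e^{-2nx}\). Dominated convergence therefore applies to both equations, and to their derivatives, at each \(x>0\).

\subsection{Variation of the determinant}
\label{app:floquet}
In the gap, \(\psi_\pm\) and \(\psi_\pm'\) are multiplied by \(e^{\pm\theta}\) between \(x=0\) and \(x=\ell\). We differentiate these relations with respect to \(\ell\) and insert them into the integral of \((\psi_-\dot\psi_+'-\psi_-'\dot\psi_+)'=\dot UH\). This gives
\begin{equation}
\label{eq:floquet}
2w\dot\theta=\left[2WH-\frac12H''\right]_{x=\ell}+12\int_0^\ell\text dx\,\dot\chi\,\chi H\:.
\end{equation}
Since \(\chi(\ell)=0\) and \(\chi'(\ell)=-\sqrt c\), the first term equals \(2z(z-2)(z+6)+c(21z-18)\).

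For the second term, we note that \(L\dot\chi=0\), with \(\dot\chi(0)=0\), \(\dot\chi(\ell)=\sqrt c\) and \(\dot\chi'(\ell)=-\dot c/(2\sqrt c)\). Equation~\eqref{eq:fH} then reduces it to a boundary term,
\begin{equation}
12\left[\dot\chi f_H'-\dot\chi'f_H\right]_0^\ell=c\left(6z^2+27z+18\right)+\frac32\dot c\,\ell\,z(z+6)\:.
\end{equation}
With \(c=1-q\), the two terms in eq.~\eqref{eq:floquet} add up to \(2zY\), which proves eq.~\eqref{eq:thetadot} for \(\ell>\ell_\text c\). For \(\ell<\ell_\text c\), both sides of that equation equal \(\sqrt{z-2}\).

\end{document}
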